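\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jv}{\langle v\rangle}

\title{Steady Navier--Stokes--Vlasov--Fokker--Planck flow\\ with large inflow of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider a viscous incompressible fluid that carries Brownian particles through a bounded
Lipschitz domain in $\R^3$. The particles are injected and absorbed at the boundary.
We prove that a steady solution exists with no restriction on the size of the injected
distribution, the forces, the pressure at the open ends or the tangential velocity of the walls.
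For bounded, rapidly decreasing inflow data the particle distribution is bounded, and if the force
is also smooth then the solution is smooth inside the domain. The proof combines an elliptic
regularization with two virial estimates. The first controls the total mass of the particles.
The second allows a Moser iteration for a fluid velocity that is only in $H^1$.
\end{abstract}

\section{Introduction and main results}

A thin spray is a cloud of small particles carried by a fluid. It is usually described by a kinetic
equation coupled with the Navier--Stokes equations through a drag force \cite{CP,Wi}.
The evolution problem has been studied extensively. Without Brownian motion, global weak solutions
were constructed by Hamdache \cite{Ha} for a Stokes fluid and by Boudin, Desvillettes, Grandmont and
Moussa \cite{BDGM} for a Navier--Stokes fluid. With Brownian motion they were obtained by Chae, Kang
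and Lee \cite{CKL} and, for a compressible fluid in a bounded domain with inflow of particles, by
Mellet and Vasseur \cite{MV}. Convergence to equilibrium of small unforced flows on the torus was shown
in \cite{GHMZ} and \cite{HMM}.

When particles are injected continuously, one expects a steady flow far from equilibrium. For the
fluid alone, the existence of steady flows for large data goes back to Leray (see \cite{Ga}). For sprays
much less is known. The closest result is due to Glass, Han-Kwan and Moussa \cite{GHM}, who constructed
steady solutions of the system without Brownian motion in a two-dimensional pipe and proved their local
stability. Their solutions are perturbations of a small Poiseuille flow, and a geometric condition
ensures that all injected particles leave the pipe within a fixed time. We are not aware of a
large-data existence theorem in two or three dimensions, with or without Brownian motion.

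In this paper we prove such a theorem for Brownian particles in three dimensions.
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outer normal $n$. Its boundary $\Gamma$ is
the disjoint union of two Borel sets: the wall $\Gamma_0$, which has positive measure, and the open ends
$\Gamma_1$, which may be empty. We put
$$
Q=\Omega\times\R^3,\qquad \Sigma_\pm=\{(x,v)\in\Gamma\times\R^3:\ \pm v\cdot n>0\},\qquad
d\mu=|v\cdot n|\,d\sigma\,dv .
$$
The velocity $u(x)$ and pressure $p(x)$ of the fluid and the distribution $f(x,v)\ge0$ of the particles
satisfy
\begin{equation}\label{main_system}
\begin{array}{lcl}
v\cdot\nabla_x f+\dv_v\big((u-v+G)f-\nabla_v f\big)=0 & \mbox{in} & Q,\\[3pt]
u\cdot\nabla u-\nu\Delta u+\nabla p=\int_{\R^3}(v-u)f\,dv+F,\quad \dv u=0 & \mbox{in} & \Omega,\\[3pt]
f=g & \mbox{on} & \Sigma_-,\\[3pt]
u=a & \mbox{on} & \Gamma_0,\\[3pt]
(u-a)\times n=0,\quad p+\frac12|u|^2-\nu\, n\cdot\partial_n u=P & \mbox{on} & \Gamma_1 .
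\end{array}
\end{equation}
Here $\nu>0$ is the viscosity and $G\in\R^3$ is gravity. The other physical constants have been set to
one by a choice of units. The last line is the total pressure condition \cite{HRT}; for example, a pipe
flow driven by a pressure drop has $a=0$ and $P$ constant on each end. We assume that
\begin{equation}\label{data}
F\in L^2(\Omega),\qquad P\in L^2(\Gamma_1),\qquad g\ge0,\qquad
\int_{\Sigma_-}g\,(1+|v|^2+|\log g|)\,d\mu<\infty,
\end{equation}
and that
\begin{equation}\label{data_a}
a=\curl\Psi+a_1,\qquad \Psi\in W^{2,\infty}(\Omega),\quad \Psi|_\Gamma=0,\qquad
a_1\in H^1\cap L^\infty(\Omega),\quad \dv a_1=0 .
\end{equation}
The first term describes sliding walls. If $\Gamma$ is smooth, every smooth tangential field $a$ is
obtained in this way, with $\Psi=\operatorname{dist}(\cdot,\Gamma)\,n\times a$ near $\Gamma$.
The second term allows a prescribed flow through $\Gamma_0$. We write $\jv=(1+|v|^2)^{1/2}$ and
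$$
V=\{\psi\in H^1(\Omega;\R^3):\ \dv\psi=0,\ \psi|_{\Gamma_0}=0,\ \psi\times n|_{\Gamma_1}=0\},
$$
$$
\ell(\psi)=\int_\Omega F\cdot\psi\,dx-\int_{\Gamma_1}P\,\psi\cdot n\,d\sigma,\qquad
H(f)=f\Big(\log f+\frac{|v|^2}{2}-G\cdot x\Big).
$$

\begin{df}
A weak solution to \eqref{main_system} consists of $u\in a+V$, a function $f\ge0$ with
\begin{equation}\label{class}
\int_Q \Big(f\,(1+|v|^2+|u|^2+|\log f|)+|\nabla_v\sqrt f|^2\Big)\,dx\,dv<\infty,
\end{equation}
and an outgoing trace $0\le f_+\in L^1(\Sigma_+,\mu)$, such that
\begin{gather}
\int_Q\Big(fv\cdot\nabla_x\varphi+\big((u-v+G)f-\nabla_vf\big)\cdot\nabla_v\varphi\Big)
=\int_{\Sigma_+}f_+\varphi\,d\mu-\int_{\Sigma_-}g\varphi\,d\mu, \label{weak_f}\\
\int_\Omega\big(\nu\nabla u:\nabla\psi+(\curl u\times u)\cdot\psi\big)
=\int_Q f\,(v-u)\cdot\psi+\ell(\psi) \label{weak_u}
\end{gather}
for all $\varphi\in C^1_c(\R^6)$ and $\psi\in V\cap L^\infty(\Omega)$.
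\end{df}

We prove the following theorem.

\begin{tw}\label{main}
There is $\kappa>0$, depending only on $\Omega$, $\Gamma_0$ and $\nu$, such that
\eqref{main_system} has a weak solution for all data satisfying \eqref{data}, \eqref{data_a} and
$\|a_1\|_\infty\le\kappa$. This solution satisfies $\int_{\Sigma_+}f_+\,d\mu=\int_{\Sigma_-}g\,d\mu$
and, if $a=0$,
\begin{equation}\label{free}
\nu\|\nabla u\|_2^2+\int_Q\big|(u-v)\sqrt f-2\nabla_v\sqrt f\big|^2+\int_{\Sigma_+}H(f_+)\,d\mu
\le\int_{\Sigma_-}H(g)\,d\mu+\ell(u).
\end{equation}
Suppose moreover that
\begin{equation}\label{decay}
\jv^k g\in L^\infty(\Sigma_-)\quad\mbox{for all }k.
\end{equation}
Then $f\in L^\infty(Q)$ and $\jv^kf\in L^2(Q)$ for all $k$. If in addition $F\in C^\infty(\Omega)$,
then $u\in C^\infty(\Omega)$ and $f\in C^\infty(Q)$.
\end{tw}

Thus $g$, $F$, $G$, $P$ and $\Psi$ are of arbitrary size. The theorem allows any pressure drop between
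the open ends, but it does not cover a large prescribed normal velocity on $\Gamma_0$. The proof uses the
Brownian term, so it does not apply to the deterministic system of \cite{GHM}.

The proof has two main difficulties. The first is typical of stationary kinetic equations (compare
\cite{AN}). The balance laws control the boundary fluxes and the dissipation, but not the mass, energy or
entropy inside the domain. Particles may stay for a long time in regions of recirculation, and since $u$
is not a potential force there is no Maxwellian barrier. We show that the mass is at most \emph{linear}
in the dissipation, with a constant independent of $u$. A virial identity controls the fast particles,
and the diffusion in $v$ bounds the number of slow particles in terms of the fast ones.

The second difficulty concerns boundedness. The methods of Moser and De Giorgi have been extended to
kinetic equations in \cite{PP,GIMV}. Under the kinetic scaling $(x,v)\mapsto(\lambda^3x,\lambda v)$,
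however, the term $u(x)\cdot\nabla_vf$ is subcritical for $u\in L^s$ only if $s>9$, whereas the energy
estimate gives $u\in L^6$. We close this gap by a virial identity for the powers $f^r$. Its multiplier is a
bounded monotone vector field whose divergence dominates $|u|^2$. Monotone multipliers go back to
Morawetz; see \cite{LP} for kinetic equations and \cite{Se} for a related gain of integrability. Ours is
built with the capacitary inequality of Maz'ya \cite{Ma}.

The paper is organized as follows. In section \ref{prelim} we extend the boundary velocity and introduce a
regularized system. Section \ref{est} contains the estimates for its kinetic part, which are the core of
the proof. We solve the kinetic part for a given velocity in section \ref{linear}, and the coupled
regularized system in section \ref{reg}. In section \ref{final} we pass to the limit and prove the
regularity of the solution. Three auxiliary lemmas are proved in the Appendix.

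\section{Preliminaries}\label{prelim}

We first move the tangential part of $a$ into a thin layer, by Hopf's cut-off. For $0<\delta<1$ let
$\Omega_\delta=\{x\in\Omega:\operatorname{dist}(x,\Gamma)<\delta\}$. Take a smooth function
$0\le\zeta_\delta\le1$, equal to $1$ near $\Gamma$ and to $0$ in $\Omega\setminus\Omega_\delta$, with
$|\nabla\zeta_\delta|\le C/\delta$, and put $U=\curl(\zeta_\delta\Psi)+a_1$.
Since $|\Psi|\le C\delta$ in $\Omega_\delta$, we have
\begin{equation}\label{U}
U\in a+V,\qquad |U|\le C\,\mathbf 1_{\Omega_\delta}+\|a_1\|_\infty ,
\end{equation}
with $C$ independent of $\delta$. The number $\delta$ will be fixed in section \ref{reg}. If $a=0$ we
take $U=0$.

Next we regularize the kinetic equation. For $R\ge4+2|G|$ let
$$
\epsilon=R^{-6},\qquad B=\{|v|<R\},\qquad Q_R=\Omega\times B,\qquad g_R=\min(g,R)\,\mathbf 1_{\{|v|<R\}}.
$$
Given a measurable field $b(x)$ with $|b|\le R/2$, we write
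$$
J=(b-v)f-\nabla_vf
$$
and look for $f\in H^1(Q_R)$ such that, for all $\varphi\in H^1(Q_R)$,
\begin{equation}\label{lin}
\int_{Q_R}\Big((\epsilon\nabla_xf-vf)\cdot\nabla_x\varphi-(J+Gf)\cdot\nabla_v\varphi\Big)
+\int_{\Sigma_+}f\varphi\,d\mu=\int_{\Sigma_-}g_R\,\varphi\,d\mu .
\end{equation}
We have thus added $-\epsilon\Delta_xf$ to the equation. The total flux is prescribed on $\Sigma_-$ and
vanishes for $|v|=R$. On $\Sigma_+$ we impose the Neumann condition, as is done in \cite{Pi} for the
steady continuity equation with inflow.

\begin{df}
Let $\theta(u)=\min\{1,R/(2|u|)\}$. A solution to the regularized system is a pair
$(u,f)\in(U+V)\times H^1(Q_R)$ that satisfies \eqref{lin} with $b=\theta(u)u$, and
\begin{equation}\label{fluid}
\int_\Omega\big(\nu\nabla u:\nabla\psi+(\curl u\times u)\cdot\psi\big)
=-\int_{Q_R}\theta(u)\,J\cdot\psi+\ell(\psi)\qquad\mbox{for all }\psi\in V.
\end{equation}
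\end{df}

We end this section with some notation. We place the origin at a point of $\overline\Omega$ where
$G\cdot x$ is minimal. With $L=\operatorname{diam}\Omega$ we then have
\begin{equation}\label{origin}
G\cdot x\ge0,\qquad |x|\le L\qquad\mbox{in }\Omega .
\end{equation}
Because of the mass balance, \eqref{free} does not depend on this choice. We fix
$\chi\in C_c^\infty(\{|v|<2\})$ with $0\le\chi\le1$ and $\chi=1$ for $|v|\le1$, and put
$\chi_R(v)=\chi(2v/R)$. For test functions on $\R^6$ we write
$$
[\varphi]_s=\|\varphi\|_s+\|\nabla_v\varphi\|_s+\sqrt\epsilon\,\|\nabla_x\varphi\|_s ,
$$
where $\|\cdot\|_s$ is the $L^s$ norm.

Integrals with no domain indicated are taken over $Q_R$. Functions on $Q_R$, their gradients in $Q_R$ and
their traces are extended by zero when necessary. Quotients such as $|J|^2/f$ are set to zero where the
denominator vanishes. The letter $c$ denotes absolute constants. The letter $C$ denotes constants that may
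depend on the data, but not on $R$, $b$ or $\delta$.

\section{A priori estimates for the regularized kinetic equation}\label{est}

Throughout this section $|b|\le R/2$, and $f$ is a bounded nonnegative solution to \eqref{lin}. We show in
section \ref{linear} that every solution has these two properties. Taking $\varphi=1$ gives the mass balance
\begin{equation}\label{balance}
\int_{\Sigma_+}f\,d\mu=\int_{\Sigma_-}g_R\,d\mu\le C .
\end{equation}

\subsection{Estimate of the mass}

We introduce the mass $M=\int f$, the energy $E=\int|v|^2f$, and
$$
D=\int\frac{|J|^2}{f},\qquad D_\epsilon=\epsilon\int\frac{|\nabla_xf|^2}{f},\qquad
S=\int_{\Sigma_+}f\Big(|\log f|+\frac{|v|^2}{4}\Big)d\mu,\qquad \Lambda=D+D_\epsilon+S .
$$

\begin{lem}\label{lem_entropy}
The quantity $\Lambda$ is finite, and
\begin{equation}\label{entropy}
D+D_\epsilon+\int_{\Sigma_+}H(f)\,d\mu\le\int_{\Sigma_-}H(g_R)\,d\mu+\int J\cdot b+\mathcal R,
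\end{equation}
where $\mathcal R=G\cdot\int(\epsilon\nabla_xf+\nabla_vf)$.
\end{lem}

\begin{proof}
We take $\varphi=\log(f+\eta)+|v|^2/2-G\cdot x$ in \eqref{lin} and let $\eta\downarrow0$. The terms
quadratic in $\nabla f$ converge monotonically, and the other terms on the left converge by dominated
convergence. Since $\nabla_vf/f+v=b-J/f$ where $f>0$, the left-hand side tends to
$$
D+D_\epsilon-\int J\cdot b-\mathcal R-\int v\cdot\nabla_xf+\int_{\Sigma_+}H(f)\,d\mu .
$$
Here the two terms containing $fG\cdot v$ have cancelled. By the inequality
$g_R\log s\le g_R\log g_R+s-g_R$, the upper limit of the right-hand side is at most
$\int_{\Sigma_-}(H(g_R)+f-g_R)\,d\mu$. Finally, \eqref{balance} gives
$\int v\cdot\nabla_xf=\int_{\Sigma_-}(g_R-f)\,d\mu$, and \eqref{entropy} follows.
\end{proof}

The inequality \eqref{entropy} contains neither $M$ nor $E$. The next lemma recovers them.

\begin{lem}\label{lem_mass}
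There is a constant $K\ge1$, depending only on $L$, such that
\begin{equation}\label{mass}
M+E+\|J\|_1\le K\Lambda+C .
\end{equation}
Moreover,
\begin{equation}\label{fisher}
\int\Big(|b|^2f+\frac{|\nabla_vf|^2}{f}\Big)\le C(1+\Lambda),\qquad |\mathcal R|\le\frac CR(1+\Lambda).
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1.} Taking $\varphi=x\cdot v$ in \eqref{lin} we get
$$
E+\int f\,G\cdot x=\epsilon\int v\cdot\nabla_xf-\int J\cdot x
+\int_{\Sigma_+}f\,x\cdot v\,d\mu-\int_{\Sigma_-}g_R\,x\cdot v\,d\mu .
$$
We have $\int v\cdot\nabla_xf\le\int_{\Sigma_+}f\,d\mu$ and $|v|\le1+|v|^2/4$. Hence \eqref{origin} and
\eqref{balance} give
\begin{equation}\label{virial}
E\le L\,(\|J\|_1+S)+C .
\end{equation}

\textbf{Step 2.} Fix $x$ such that $f(x,\cdot)\in H^1(B)$. Let $\bar v$ be the barycentre of the measure
$\chi f\,dv$, or $\bar v=0$ if this measure vanishes. Then $|\bar v|\le2$ and
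$\int_B\chi\,(v-\bar v)f\,dv=0$. Since $b$ does not depend on $v$, it drops out of the identity
$$
\int_B\chi\,(v-\bar v)\cdot J\,dv
=3\int_B\chi f\,dv-\int_B\chi\,|v-\bar v|^2f\,dv+\int_Bf\,\nabla\chi\cdot(v-\bar v)\,dv .
$$
The second integral on the right is at most $\int_B|v|^2f\,dv$. Both $\nabla\chi$ and $1-\chi$ vanish for
$|v|\le1$. Integrating in $x$, we therefore obtain
$$
M\le c\,(\|J\|_1+E).
$$
Together with \eqref{virial} and $\|J\|_1\le\sqrt{MD}$, this gives $M\le c(1+L)(\sqrt{MD}+S)+C$. Young's
inequality yields the bound on $M$, and \eqref{mass} follows.

\textbf{Step 3.} Let $\rho=\int_Bf\,dv$. The definition of $J$ gives
$$
b\int_B\chi_Rf\,dv=\int_B\big(\chi_R\,(J+vf)-f\,\nabla\chi_R\big)\,dv .
$$
As $|b|(1-\chi_R)+|\nabla\chi_R|\le c|v|$, it follows that $|b|\rho\le\int_B(|J|+c|v|f)\,dv$. By the
Cauchy--Schwarz inequality in $v$ we get $\int|b|^2f\le c(D+E)$. Since $\nabla_vf=(b-v)f-J$, this proves
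the first inequality in \eqref{fisher}. The second follows from
$\epsilon\|\nabla_xf\|_1\le\sqrt{\epsilon MD_\epsilon}$ and
$$
\Big|\int\nabla_vf\Big|=\Big|\int\big((1-\chi_R)\nabla_vf-f\,\nabla\chi_R\big)\Big|
\le\frac cR\int\big(|v|\,|\nabla_vf|+f\big). \qedhere
$$
\end{proof}

We record three consequences. Distinguishing whether or not $s\ge e^{-|v|^2/8}$, we see that
$$
s\log s+\frac{|v|^2}{2}s\ge s|\log s|+\frac{|v|^2}{4}s-2e^{-|v|^2/16}\qquad\mbox{for }s\ge0 .
$$
Thus \eqref{balance}, \eqref{entropy} and \eqref{fisher} give
\begin{equation}\label{Lambda}
\Lambda\le C+\frac CR\,\Lambda+\int J\cdot b .
\end{equation}
Next, by \eqref{lin}, \eqref{balance} and Lemma \ref{lem_mass}, the function $f$ satisfies the assumptions
of Lemma \ref{lem_gain} of the Appendix with $A=C(1+\Lambda)$. Hence
\begin{equation}\label{shift}
\|f(\cdot+z)-f\|_{L^1(\R^6)}\le C(1+\Lambda)|z|^{1/4}\quad\mbox{for }z\in\R^6,\qquad
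\|f\|_{30/29}\le C(1+\Lambda).
\end{equation}
Finally, since $\Omega$ is Lipschitz, a fixed proportion of every ball of radius $2\delta$ centred in
$\Omega_\delta$ lies outside $\Omega$. Averaging \eqref{shift} over $z=(y,0)$ with $|y|<2\delta$, we get
\begin{equation}\label{layer}
\int_{\Omega_\delta\times B}f\le C(1+\Lambda)\,\delta^{1/4}.
\end{equation}

\subsection{Estimate in $L^\infty$}

\begin{tw}\label{th_bounded}
Assume \eqref{decay}, and let $M+\|\,|b|\,\|_{H^1(\Omega)}\le C_0$. Then for every integer $k\ge0$
$$
\|f\|_\infty+\|\jv^kf\|_2\le C,
$$
where $C$ depends only on $k$, $C_0$ and the data.
\end{tw}

In this subsection $h=f^r$ with $r\ge2$. The constants $C$ may depend on $C_0$ and $k$, but not on $r$. We
prepare the proof with two lemmas. The first gives the equation for $h$.

\begin{lem}\label{lem_power}
There is a finite measure $m$ on $\overline{Q_R}$ such that
\begin{equation}\label{m}
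m\ge\frac{\epsilon|\nabla_xh|^2+|\nabla_vh|^2}{2h}\,dx\,dv
\end{equation}
and, for all Lipschitz functions $\varphi$,
\begin{multline}\label{eq_h}
\int\Big((\epsilon\nabla_xh-vh)\cdot\nabla_x\varphi+\big(\nabla_vh-(b+G-v)h\big)\cdot\nabla_v\varphi\Big)
+\int_{\overline{Q_R}}\varphi\,dm\\
=3(r-1)\int h\varphi+\int_{\Sigma_-}g_R^r\,\varphi\,d\mu .
\end{multline}
\end{lem}

\begin{proof}
We test \eqref{lin} with $rf^{r-1}\varphi$. Apart from the terms shown in \eqref{eq_h}, the diffusion
produces the density $\frac{r-1}{r}(\epsilon|\nabla_xh|^2+|\nabla_vh|^2)/h$. This is the interior part
of $m$. For the drift $\mathbf b=(v,b+G-v)$ we have
$$
-f\,\mathbf b\cdot\nabla(rf^{r-1}\varphi)=-h\,\mathbf b\cdot\nabla\varphi-(r-1)\,\mathbf b\cdot\nabla(h\varphi).
$$
We integrate the last term by parts, using $\dv\mathbf b=-3$. This gives \eqref{eq_h}, where the boundary
part of $m$ equals
$$
h\,d\mu\quad\mbox{on }\Sigma_+,\qquad
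\big((r-1)f^r-rf^{r-1}g_R+g_R^r\big)\,d\mu\quad\mbox{on }\Sigma_-,
$$
and has the surface density $(r-1)\big(R-(b+G)\cdot v/R\big)h$ on $\Omega\times\partial B$. These are
nonnegative by Young's inequality and because $|b+G|\le R$.
\end{proof}

The second lemma bounds the force term $\int|b|h$ linearly in $\int h$. This does not follow from
H\"older's inequality, because $b$ is not bounded uniformly in $R$. For $\omega=\jv^k$ put
$$
Y_k=\int\omega h+k\int|b|\,\jv^{k-1}h+\int_{\Sigma_-}\jv^{k+1}g^r\,d\mu,\qquad
N_k=\int(|b|+\jv)\,\omega h .
$$

\begin{lem}\label{lem_force}
Under the assumptions of Theorem \ref{th_bounded},
$$
\int_{\overline{Q_R}}\omega\,dm\le Cr\,Y_k\qquad\mbox{and}\qquad N_k\le Cr^2\,Y_k .
$$
\end{lem}

\begin{proof}
We omit the index $k$ and write $I=\int\omega\,(\epsilon|\nabla_xh|^2+|\nabla_vh|^2)/h$.

\textbf{Step 1.} We take $\varphi=\omega$ in \eqref{eq_h}. Since $|\nabla\omega|\le k\jv^{k-1}$, we get from
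\eqref{m}
$$
\tfrac12I\le\int_{\overline{Q_R}}\omega\,dm\le C\big(rY+\sqrt{IY}\big).
$$
Hence $I\le CrY$, and the first assertion follows.

\textbf{Step 2.} Lemma \ref{lem_field} of the Appendix, applied to $\beta=|b|$, gives a Lipschitz field
$\xi(x)$ with symmetric gradient such that
$$
\nabla\xi\ge\mathrm{Id},\qquad |b|^2\le\dv\xi\le9R^2,\qquad \|\xi\|_\infty\le C .
$$
We take $\varphi=\omega\,\big(\|\xi\|_\infty\jv-v\cdot\xi\big)$ in \eqref{eq_h}. This function satisfies
$$
0\le\varphi\le C\omega\jv,\qquad |\nabla_v\varphi|\le C\omega,\qquad
|\nabla_x\varphi|\le CR^3\omega=C\epsilon^{-1/2}\omega .
$$
The term with $m$ is nonnegative and can be dropped. The transport term equals
$$
Z=\int\omega h\ v\cdot(\nabla\xi)v .
$$
Therefore
\begin{equation}\label{Z}
Z\le C\big(\sqrt{IY}+rN+Y\big)\le Cr\,(N+Y).
\end{equation}

\textbf{Step 3.} Fix $x$, and let $e$ be a unit eigenvector for the largest eigenvalue of $\nabla\xi(x)$.
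Then
\begin{equation}\label{eigen}
|b|^2(v\cdot e)^2\le3\,v\cdot(\nabla\xi)v .
\end{equation}
We have $e\cdot\nabla_v\big((v\cdot e)\,\omega\big)\ge\omega$. Multiplying this by $\chi_Rh$ and integrating
by parts, we obtain
$$
\int_B\omega h\,dv\le\int_B\omega\,|v\cdot e|\,|\nabla_vh|\,dv+c\int_{R/2\le|v|<R}\omega h\,dv .
$$
We multiply by $|b|$, use \eqref{eigen} in the first integral on the right and $|b|\le|v|$ in the second,
and integrate in $x$. This gives
$$
\int|b|\,\omega h\le\sqrt{3ZI}+c\int|v|\,\omega h .
$$
Since $\nabla\xi\ge\mathrm{Id}$, we also have $\int|v|\,\omega h\le\sqrt{ZY}$. Thus, by Step 1 and \eqref{Z},
$$
N\le C\big(\sqrt{rYZ}+Y\big)\le Cr\sqrt{Y(N+Y)} .
$$
As $N$ is finite, this implies $N\le Cr^2Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_bounded}]
By \eqref{m}, \eqref{eq_h} and Lemma \ref{lem_force} with $k=0$, the function $h$ satisfies the assumptions
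of Lemma \ref{lem_gain} with $A=Cr^2Y_0$. With $q=30/29$ and $\gamma=1+\|g\|_\infty$ we obtain
$$
\|f\|_{qr}^r=\|h\|_q\le Cr^2\big(\|f\|_r^r+\gamma^r\big)\qquad\mbox{for all }r\ge2 .
$$
We iterate this inequality with $r_j=2q^j$. The product $\prod_j(Cr_j^2)^{1/r_j}$ converges, so
$$
\|f\|_\infty\le C(\|f\|_2+\gamma)\le C\big(\sqrt{M\|f\|_\infty}+\gamma\big).
$$
Since $\|f\|_\infty$ is finite, it is bounded by $C$.

Now take $r=2$. Then $Y_0\le C$, and Lemma \ref{lem_force} gives $Y_{k+1}\le(k+1)N_k+C\le C(Y_k+1)$. By
induction every $Y_k$ is bounded.
\end{proof}

\section{Solution of the linear problem}\label{linear}

The problem \eqref{lin} is not coercive. We solve it by the Fredholm alternative and a truncation argument
that is standard for such problems (compare \cite{Dr}).

\begin{tw}\label{th_linear}
For every $b$ with $|b|\le R/2$, the problem \eqref{lin} has a unique solution $f\in H^1(Q_R)$. It is
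nonnegative and bounded. The map $b\mapsto f$ is continuous from $L^6(\Omega)$ to $H^1(Q_R)$.
\end{tw}

\begin{proof}
Let $f$ be a solution. Put $f^-=\max(-f,0)$ and $\phi_\eta=\min(f^-/\eta,1)$. We test \eqref{lin} with
$-\phi_\eta/\eta$. The right-hand side is then nonpositive, and $|f|\le\eta$ wherever $\nabla\phi_\eta\neq0$.
By Young's inequality,
$$
\frac\epsilon2\int|\nabla\phi_\eta|^2+\int_{\Sigma_+}\phi_\eta^2\,d\mu\le C_R\,\big|\{0<f^-<\eta\}\big| .
$$
The right-hand side tends to zero with $\eta$. Hence $\phi_\eta$ converges in $H^1(Q_R)$ to
$\mathbf 1_{\{f<0\}}$, and this limit is a constant with zero trace on $\Sigma_+$. Thus $f\ge0$.

For $g_R=0$ the argument applies to both $f$ and $-f$, so the solution is unique. The operator
$H^1(Q_R)\to H^1(Q_R)^*$ defined by the left-hand side of \eqref{lin} is a compact perturbation of a coercive
operator. It is therefore invertible. It depends continuously in norm on $b\in L^6(\Omega)$, because
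$H^1(Q_R)\subset L^3(Q_R)$, and so does its inverse.

Finally, \eqref{lin} is a uniformly elliptic Robin problem in a bounded Lipschitz domain, with bounded
coefficients and bounded boundary data. Weak solutions of such problems are H\"older continuous up to the
boundary \cite{Ni}, and in particular bounded.
\end{proof}

\section{Solution of the regularized system}\label{reg}

We equip $V$ with the norm $\|\nabla\psi\|_2$ and choose $C_1$ such that
$\|\psi\|_6\le C_1\|\nabla\psi\|_2$ on $V$. With $K$ from Lemma \ref{lem_mass} we define
$$
\kappa=\min\Big\{\frac1{4K},\ \frac{\nu}{8C_1|\Omega|^{1/3}}\Big\}.
$$

\begin{tw}\label{th_reg}
Let $\|a_1\|_\infty\le\kappa$. There is $\delta>0$ such that, for all sufficiently large $R$, the regularized
system has a solution with
\begin{equation}\label{uniform}
\|u\|_{H^1}+\Lambda\le C .
\end{equation}
\end{tw}

\begin{proof}
For $w\in V$ let $u=U+w$ and $b=\theta(u)u$, and let $f$ and $J$ be given by Theorem \ref{th_linear}. We define
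$T(w)\in V$ by requiring, for all $\psi\in V$,
$$
\nu\int_\Omega\nabla T(w):\nabla\psi
=-\int_\Omega\big(\nu\nabla U:\nabla\psi+(\curl u\times u)\cdot\psi\big)-\int\theta(u)J\cdot\psi+\ell(\psi).
$$
A fixed point of $T$ solves the regularized system.

\textbf{Step 1: Complete continuity.} Let $w_j\rightharpoonup w$ in $V$. Then $u_j\to u$ in $L^4$. The fields
$b_j$ are uniformly bounded, so $b_j\to b$ in $L^6$. By Theorem \ref{th_linear},
$\theta(u_j)J_j\to\theta(u)J$ in $L^2(Q_R)$. Moreover $\curl u_j\times u_j\rightharpoonup\curl u\times u$ in
$L^{4/3}$, and the natural map $L^{4/3}\to V^*$ is compact. Hence $T(w_j)\to T(w)$ in $V$, so $T$ is continuous
and compact.

\textbf{Step 2: A priori bound.} Let $w=\lambda T(w)$ with $0<\lambda\le1$. We take $\psi=w$ and use
$\theta(u)w=b-\theta(u)U$ and $(\curl u\times w)\cdot w=0$. This gives
\begin{equation}\label{energy}
\frac\nu\lambda\|\nabla w\|_2^2+\int J\cdot b
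=\int\theta(u)J\cdot U-\int_\Omega\big(\nu\nabla U:\nabla w+(\curl u\times U)\cdot w\big)+\ell(w).
\end{equation}
By \eqref{U}, \eqref{mass} and \eqref{layer},
$$
\int|J|\,|U|\le\kappa\|J\|_1+C\sqrt D\,\Big(\int_{\Omega_\delta\times B}f\Big)^{1/2}
\le\Big(\frac14+C\delta^{1/8}\Big)\Lambda+C .
$$
The convective term is at most $2C_1\|U\|_3\|\nabla u\|_2\|\nabla w\|_2$, and \eqref{U} gives
$2C_1\|U\|_3\le\nu/4+C\delta^{1/3}$. When we add \eqref{Lambda} to \eqref{energy}, the term $\int J\cdot b$
cancels. We obtain
$$
\nu\|\nabla w\|_2^2+\Lambda\le\Big(\frac\nu4+C\delta^{1/3}\Big)\|\nabla w\|_2^2
+\Big(\frac14+C\delta^{1/8}+\frac CR\Big)\Lambda+C_\delta\,(1+\|\nabla w\|_2).
$$
We fix $\delta$ so small, and take $R$ so large, that the first two brackets on the right are at most $\nu/2$
and $1/2$. Then \eqref{uniform} holds with a constant independent of $\lambda$ and $R$. The Leray--Schauder
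theorem gives a fixed point.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

Let $(u_R,f_R)$ be the solutions given by Theorem \ref{th_reg}, with the corresponding fields $b_R$ and $J_R$.
All limits below are taken along a suitable sequence $R\to\infty$.

\medskip
\textbf{Step 1: Existence.} By \eqref{uniform}, $u_R$ converges to some $u\in a+V$ weakly in $H^1$, strongly
in $L^4$ and almost everywhere. Hence $\theta(u_R)\to1$ and $b_R\to u$ almost everywhere. By \eqref{mass},
\eqref{shift} and the Riesz compactness criterion, $f_R\to f$ in $L^1(Q)$ and almost everywhere. It follows that
$$
\sqrt{f_R}\to\sqrt f\quad\mbox{and}\quad\theta(u_R)\sqrt{f_R}\to\sqrt f\qquad\mbox{in }L^2(Q).
$$
By \eqref{mass} and \eqref{fisher}, the functions $v\sqrt{f_R}$, $b_R\sqrt{f_R}$ and $\nabla_v\sqrt{f_R}$ are
bounded in $L^2(Q)$. Their weak limits are $v\sqrt f$, $u\sqrt f$ and $\nabla_v\sqrt f$. Together with
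$f\in L^{30/29}(Q)$, this gives \eqref{class}. It also gives
\begin{equation}\label{limit}
J_R/\sqrt{f_R}\rightharpoonup(u-v)\sqrt f-2\nabla_v\sqrt f\qquad\mbox{in }L^2(Q).
\end{equation}
Consequently both $J_R$ and $\theta(u_R)J_R$ converge weakly in $L^1(Q)$ to $(u-v)f-\nabla_vf$.

By \eqref{balance}, the bound on $S$ and the Dunford--Pettis theorem, the traces of $f_R$ converge weakly in
$L^1(\Sigma_+,\mu)$ to some $f_+\ge0$. Furthermore $\epsilon\|\nabla_xf_R\|_1\le C\sqrt\epsilon\to0$. We can thus
pass to the limit in \eqref{lin} and \eqref{balance}, and we obtain \eqref{weak_f} and the mass balance. Since
$\int_{\R^3}\nabla_vf\,dv=0$ for almost every $x$, the limit of \eqref{fluid} for $\psi\in V\cap L^\infty$ is
\eqref{weak_u}.

If $a=0$, then \eqref{energy} reads $\nu\|\nabla u_R\|_2^2+\int J_R\cdot b_R=\ell(u_R)$. We add this to
\eqref{entropy}. The remainder $\mathcal R$ tends to zero by \eqref{fisher}, and $H(g_R)\to H(g)$ in
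$L^1(\Sigma_-,\mu)$. The function $H$ is convex in $f$ and bounded below by $-\exp(G\cdot x-|v|^2/2-1)$, which is
$\mu$-integrable. Hence \eqref{free} follows from \eqref{limit} and weak lower semicontinuity.

\medskip
\textbf{Step 2: Boundedness.} Assume \eqref{decay}. The functions $|b_R|=\min(|u_R|,R/2)$ are bounded in
$H^1(\Omega)$, and the masses are bounded by \eqref{mass} and \eqref{uniform}. Thus Theorem \ref{th_bounded}
applies with $C_0$ independent of $R$. In the limit we get $f\in L^\infty(Q)$ and $\jv^kf\in L^2(Q)$ for all $k$.

\medskip
\textbf{Step 3: Smoothness.} Assume also that $F\in C^\infty(\Omega)$. Let $\rho=\int_{\R^3}f\,dv$ and
$j=\int_{\R^3}vf\,dv$. By Step 2, $\jv^kf\in L^3(Q)$ for all $k$, so $\rho,j\in L^3(\Omega)$. The velocity solves
the Stokes system with the right-hand side
$$
F+j-\rho u-u\cdot\nabla u .
$$
We use the interior regularity theory for this system \cite[Section IV.4]{Ga}: for an integer $l\ge0$ and
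$1<t<\infty$, a right-hand side in $W^{l,t}_{loc}$ gives $u\in W^{l+2,t}_{loc}$. It yields first
$u\in W^{2,3/2}_{loc}$ and then $u\in H^2_{loc}$.

For $s\ge0$ let $X^s$ be the set of functions $\phi$ such that $\zeta\jv^k\phi\in L^2(\R^3_v;H^s(\R^3_x))$ for
all $k$ and all $\zeta\in C_c^\infty(\Omega)$. We know that $f\in X^0$. Suppose that $f\in X^s$. Then
$\rho,j\in H^s_{loc}$. Recall that for $l\ge2$ the elements of $H^l(\R^3)$ are multipliers of $H^t(\R^3)$ for
$0\le t\le l$. Repeated use of the Stokes estimate therefore gives $u\in H^{\lfloor s\rfloor+2}_{loc}$, and hence
$(u-v+G)f\in X^s$. Thus $h=\zeta\jv^kf$ satisfies
$$
v\cdot\nabla_xh-\Delta_vh=h_0+\dv_vh_1\quad\mbox{in }\R^6,\qquad h_0,h_1\in L^2(\R^3_v;H^s(\R^3_x)).
$$
The operator on the left commutes with $(1-\Delta_x)^{s/2}$. We apply Lemma \ref{lem_kolm} with $\alpha=2$ and
$\epsilon=0$ to $(1-\Delta_x)^{s/2}h$, and obtain $f\in X^{s+1/5}$.

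It follows that $f\in X^s$ for all $s$, and so $u\in C^\infty(\Omega)$. The kinetic equation now has smooth
coefficients, and $f\in C^\infty(Q)$ by H\"ormander's theorem \cite{Ho}. \qed

\section{Appendix}

The first lemma is a simple form of hypoelliptic regularity; see \cite{Ho,Bo} for results of this type. We
include a proof because we need it in $L^1$ and uniformly in $\epsilon$. Let
$\mathcal L=v\cdot\nabla_x+\Delta_v+\epsilon\Delta_x$.

\begin{lem}[transfer of regularity]\label{lem_kolm}
Let $0\le\epsilon\le1$, let $\alpha\in\{1,2\}$, and let $\alpha'$ be the conjugate exponent. Suppose that
$\|h\|_{L^\alpha(\R^6)}\le A$ and $|\int_{\R^6}h\,\mathcal L\varphi|\le A\,[\varphi]_{\alpha'}$ for all Schwartz
functions $\varphi$. Then
$$
\|h(\cdot+y,\cdot)-h\|_\alpha\le cA\,|y|^{1/4}\qquad\mbox{for all }y\in\R^3 .
$$
\end{lem}

\begin{proof}
The semigroup generated by $\mathcal L$ is given by Kolmogorov's formula
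$P_t\varphi(x,v)=(k_t*\varphi)(x+tv,v)$. Here $k_t$ is the centred Gaussian density for which the three pairs
$(x_i,v_i)$ are independent, each with covariance matrix
$$
\begin{pmatrix}\frac23t^3+2\epsilon t& t^2\\ t^2&2t\end{pmatrix}.
$$
The conditional variance of $x_i$ given $v_i$ is $t^3/6+2\epsilon t$, and that of $v_i$ given $x_i$ is at least
$t/2$. Hence $\|\nabla_xk_t\|_1\le c\,(t^3+\epsilon t)^{-1/2}$ and $\|\nabla_vk_t\|_1\le c\,t^{-1/2}$.

Let $\varphi$ be a Schwartz function with $\|\varphi\|_{\alpha'}\le1$, and let $0<t\le1$. Then
$$
[P_t\varphi]_{\alpha'}\le c\,t^{-1/2},\qquad\|\nabla_xP_t\varphi\|_{\alpha'}\le c\,t^{-3/2}.
$$
Integrating $\partial_tP_t\varphi=\mathcal LP_t\varphi$ in time, we get
$|\int_{\R^6}h\,(P_t\varphi-\varphi)|\le cA\sqrt t$. The same bound holds for $\varphi(\cdot-y,\cdot)$, and $P_t$
commutes with translations in $x$. Therefore
$$
\Big|\int_{\R^6}\big(h(\cdot+y,\cdot)-h\big)\varphi\Big|\le cA\big(\sqrt t+|y|\,t^{-3/2}\big).
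$$
For $|y|\le1$ we choose $t=|y|^{1/2}$. For $|y|>1$ the assertion is trivial.
\end{proof}

\begin{lem}[gain of integrability]\label{lem_gain}
Let $h\in W^{1,1}(Q_R)$ satisfy
$$
\|h\|_1+\|\nabla_vh\|_1+\sqrt\epsilon\,\|\nabla_xh\|_1\le A,\qquad
\Big|\int_{Q_R}h\,v\cdot\nabla_x\varphi\Big|\le A\,[\varphi]_\infty
$$
for all Schwartz functions $\varphi$. Then the extension of $h$ by zero satisfies
$$
\|h(\cdot+z)-h\|_{L^1(\R^6)}\le CA\,|z|^{1/4}\quad\mbox{for }z\in\R^6,\qquad\|h\|_{30/29}\le CA,
$$
where $C$ depends only on $\Omega$.
\end{lem}

\begin{proof}
We use the trace inequalities for $W^{1,1}(\Omega)$ and $W^{1,1}(B)$. The constant in the latter is independent
of $R\ge1$. They show that the distributional derivatives $\sqrt\epsilon\,\nabla_xh$ and $\nabla_vh$ of the
extended function are measures of total variation at most $CA$. Hence
$|\int_{\R^6}h\,\mathcal L\varphi|\le CA\,[\varphi]_\infty$, and Lemma \ref{lem_kolm} controls the translations
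in $x$. The translations in $v$ are controlled by the bounds on $h$ and $\nabla_vh$. This proves the first
inequality. It implies $\|h\|_{W^{1/5,1}(\R^6)}\le CA$, and $W^{1/5,1}(\R^6)\subset L^{30/29}(\R^6)$ by the
Sobolev embedding.
\end{proof}

The last lemma provides the multiplier used in Lemma \ref{lem_force}. The dyadic estimate in its proof is
Maz'ya's capacitary inequality \cite{Ma}.

\begin{lem}[a monotone vector field]\label{lem_field}
Let $R\ge1$ and $\beta\in H^1(\Omega)$ with $0\le\beta\le R$. There is a Lipschitz field
$\xi:\overline\Omega\to\R^3$ with symmetric gradient such that, almost everywhere in $\Omega$,
$$
\nabla\xi\ge\mathrm{Id},\qquad\beta^2\le\dv\xi\le9R^2,\qquad|\xi|\le C\big(1+\|\beta\|_{H^1}^2\big),
$$
where $C$ depends only on $\Omega$.
\end{lem}

\begin{proof}
We extend $\beta$ to a compactly supported function in $H^1(\R^3)$ with values in $[0,R]$ and comparable norm.
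The asserted inequalities bound $\xi$ in $W^{1,\infty}$ and are preserved under weak-$*$ limits. By
mollification we may therefore assume that $\beta$ is smooth.

For each integer $i\ge0$ with $2^i\le R$, let $\lambda_i$ be the equilibrium measure of the compact set
$E_i=\{\beta\ge2^i\}$ (see \cite{La}). Its potential $(4\pi|x|)^{-1}*\lambda_i$ is at most $1$ everywhere and
equals $1$ almost everywhere on $E_i$. Its mass is the Newtonian capacity of $E_i$. Using the competitor
$\min\{1,(2^{1-i}\beta-1)_+\}$, we get
$$
\lambda_i(\R^3)\le4^{1-i}\int_{\{2^{i-1}<\beta<2^i\}}|\nabla\beta|^2\,dx .
$$
Hence the measure $W=\sum_i4^{i+1}\lambda_i$ has mass at most $16\|\nabla\beta\|_2^2$. We define
$$
\xi(x)=x+\frac1{8\pi}\int_{\R^3}\frac{x-y}{|x-y|}\,dW(y).
$$
The bound on $|\xi|$ is immediate. The integral is the gradient of a convex function, so $\nabla\xi$ is symmetric
and $\nabla\xi\ge\mathrm{Id}$. Finally,
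$$
\dv\xi=3+(4\pi|x|)^{-1}*W\le3+\tfrac{16}3R^2\le9R^2 .
$$
Where $\beta<1$ we have $\dv\xi\ge3>\beta^2$. At almost every point where $2^i\le\beta<2^{i+1}$ we have
$\dv\xi\ge4^{i+1}>\beta^2$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{AN} L.~Arkeryd, A.~Nouri, \emph{The stationary Boltzmann equation in $\R^n$ with given indata},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 1 (2002), 359--385.
\bibitem{Bo} F.~Bouchut, \emph{Hypoelliptic regularity in kinetic equations},
J. Math. Pures Appl. 81 (2002), 1135--1159.
\bibitem{BDGM} L.~Boudin, L.~Desvillettes, C.~Grandmont, A.~Moussa, \emph{Global existence of solutions for the
coupled Vlasov and Navier--Stokes equations}, Differential Integral Equations 22 (2009), 1247--1271.
\bibitem{CP} R.~Caflisch, G.~C.~Papanicolaou, \emph{Dynamic theory of suspensions with Brownian effects},
SIAM J. Appl. Math. 43 (1983), 885--906.
\bibitem{CKL} M.~Chae, K.~Kang, J.~Lee, \emph{Global existence of weak and classical solutions for the
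Navier--Stokes--Vlasov--Fokker--Planck equations}, J. Differential Equations 251 (2011), 2431--2465.
\bibitem{Dr} J.~Droniou, \emph{Non-coercive linear elliptic problems}, Potential Anal. 17 (2002), 181--203.
\bibitem{Ga} G.~P.~Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations.
Steady-State Problems}, 2nd ed., Springer, New York, 2011.
\bibitem{GHM} O.~Glass, D.~Han-Kwan, A.~Moussa, \emph{The Vlasov--Navier--Stokes system in a 2D pipe: existence
and stability of regular equilibria}, Arch. Ration. Mech. Anal. 230 (2018), 593--639.
\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot, A.~Vasseur, \emph{Harnack inequality for kinetic Fokker--Planck
equations with rough coefficients and application to the Landau equation},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 19 (2019), 253--295.
\bibitem{GHMZ} T.~Goudon, L.~He, A.~Moussa, P.~Zhang, \emph{The Navier--Stokes--Vlasov--Fokker--Planck system
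near equilibrium}, SIAM J. Math. Anal. 42 (2010), 2177--2202.
\bibitem{Ha} K.~Hamdache, \emph{Global existence and large time behaviour of solutions for the Vlasov--Stokes
equations}, Japan J. Indust. Appl. Math. 15 (1998), 51--74.
\bibitem{HMM} D.~Han-Kwan, A.~Moussa, I.~Moyano, \emph{Large time behavior of the Vlasov--Navier--Stokes system
on the torus}, Arch. Ration. Mech. Anal. 236 (2020), 1273--1323.
\bibitem{HRT} J.~G.~Heywood, R.~Rannacher, S.~Turek, \emph{Artificial boundaries and flux and pressure
conditions for the incompressible Navier--Stokes equations},
Internat. J. Numer. Methods Fluids 22 (1996), 325--352.
\bibitem{Ho} L.~H\"ormander, \emph{Hypoelliptic second order differential equations},
Acta Math. 119 (1967), 147--171.
\bibitem{La} N.~S.~Landkof, \emph{Foundations of Modern Potential Theory}, Springer, Berlin, 1972.
\bibitem{LP} P.-L.~Lions, B.~Perthame, \emph{Lemmes de moments, de moyenne et de dispersion},
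C. R. Acad. Sci. Paris S\'er. I 314 (1992), 801--806.
\bibitem{Ma} V.~Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential Equations},
2nd ed., Springer, Heidelberg, 2011.
\bibitem{MV} A.~Mellet, A.~Vasseur, \emph{Global weak solutions for a Vlasov--Fokker--Planck/Navier--Stokes
system of equations}, Math. Models Methods Appl. Sci. 17 (2007), 1039--1063.
\bibitem{Ni} R.~Nittka, \emph{Regularity of solutions of linear second order elliptic and parabolic boundary
value problems on Lipschitz domains}, J. Differential Equations 251 (2011), 860--880.
\bibitem{PP} A.~Pascucci, S.~Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic
equations}, Commun. Contemp. Math. 6 (2004), 395--417.
\bibitem{Pi} T.~Piasecki, \emph{Steady compressible Navier--Stokes flow in a square},
J. Math. Anal. Appl. 357 (2009), 447--467.
\bibitem{Se} D.~Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics},
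Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.
\bibitem{Wi} F.~A.~Williams, \emph{Combustion Theory}, 2nd ed., Benjamin/Cummings, Menlo Park, 1985.
\end{thebibliography}

\end{document}
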